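\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The bunkbed conjecture holds for $p\geq 1-1/(8|V|)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G=(V,E)$ be a finite graph and consider Bernoulli-$p$ bond percolation on $G\times K_2$. Kasteleyn's bunkbed conjecture, now known to be false in general, asserts that $\P((u,0)\leftrightarrow(v,0))\geq \P((u,0)\leftrightarrow(v,1))$ for all $u,v\in V$. Hutchcroft, Kent, and Nizi\'c-Nikolac proved this inequality for $1-p\leq 2^{-|E|/2-2}$. We prove it for $1-p\leq 1/(8|V|)$, and show that the order $1/|V|$ is optimal, even for planar graphs of maximum degree three. We also prove a local version, valid on infinite graphs, in which the role of $|V|$ is played by the maximum degree times the distance from $u$ to $v$.
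\end{abstract}

\section{Introduction}

In \textbf{Bernoulli bond percolation} with parameter $p$, each edge of a graph is independently \textbf{open} with probability $p$ and \textbf{closed} with probability $q=1-p$. The components of the open subgraph are called \textbf{clusters}, and $x\leftrightarrow y$ means that $x$ and $y$ share a cluster; see \cite{Grimmett} for background. Our graphs may have loops and multiple edges. The \textbf{bunkbed graph} $G\times K_2$ of $G=(V,E)$ consists of two copies of $G$, called \textbf{layers}, together with a \textbf{vertical} edge between the two copies $x_0$ and $x_1$ of each $x\in V$. For percolation on this graph and $u,v\in V$ we write
\[
D(u,v)=\P(u_0\leftrightarrow v_0)-\P(u_0\leftrightarrow v_1).
\]

The \emph{bunkbed conjecture} of Kasteleyn \cite[Remark 5]{BK} predicted that $D(u,v)$ is never negative. This is true for complete graphs \cite{HL} and complete bipartite graphs \cite{Richthammer}, among others. However, Hollom \cite{Hollom25} found a counterexample to the analogous statement for hypergraphs, and Gladkov, Pak, and Zimin \cite{GPZ} used it to disprove the conjecture itself at $p=1/2$.

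On any fixed finite graph the inequality does hold once $p$ is close enough to $1$. This was proved by Hutchcroft, Kent, and Nizi\'c-Nikolac \cite{HKN}, for $1-p\leq 2^{-|E|/2-2}$. Hollom \cite{Hollom24} gave a second proof, which allows the probabilities to vary between edges but has no explicit threshold. Ayyer, Linusson, and Ravichandran \cite{ALR} extended the first proof to the random cluster model, again with an exponentially small range. By \cite{GPZ} and a theorem of Rudzinski and Smyth \cite{RS}, the range cannot be independent of the graph. In this paper we determine, up to a constant factor, how fast it must shrink.

\begin{theorem}\label{thm:main}
Let $G=(V,E)$ be a finite, connected graph. If $0<1-p\leq 1/(8|V|)$, then $D(u,v)>0$ for all $u,v\in V$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
There are constants $C<\infty$ and $p_0<1$ with the following property. For every $p\in[p_0,1)$ there is a connected, simple, planar graph of maximum degree three, with at most $C/(1-p)$ vertices, in which $D(u,v)<0$ for some $u$ and $v$.
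\end{theorem}

Thus, if $\eps(n)$ is the largest number such that the conjecture holds for $1-p\leq\eps(n)$ on all graphs with at most $n$ vertices, then
\[
\frac{1}{8n}\leq \eps(n)\leq \frac Cn
\]
for all large $n$. The order is the same if we count edges instead of vertices. We do not determine the best constant.

Theorem~\ref{thm:sharp} shows that a bound on the degrees does not give a range independent of the graph. It does, however, give a range depending only on the distance between $u$ and $v$. For $S\subseteq V$, let $\partial S$ be the set of edges with exactly one endpoint in $S$ and put $\|S\|=|S|+|\partial S|$. Let $\cS$ be the collection of finite sets $S\subseteq V$ that contain $u$ and $v$ and induce a connected subgraph $G[S]$, and define
\[
\kappa=\kappa(u,v)=\min_{S\in\cS}\|S\|.
\]

\begin{theorem}\label{thm:local}
Let $G$ be a connected, locally finite graph, possibly infinite, and let $u,v\in V$. If $0<1-p\leq 1/(24\kappa)$, then $D(u,v)\geq \frac13(1-p)^{\kappa}$.
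\end{theorem}

Taking $S=V$ shows that $\kappa\leq|V|$. If all degrees are at most $\Delta$ and $u\neq v$, then taking $S$ to be a geodesic shows that $\kappa\leq 2\Delta\, d(u,v)$. The conjecture therefore holds whenever $1-p\leq 1/(48\Delta\, d(u,v))$, and by Theorem~\ref{thm:sharp} the dependence on $d(u,v)$ is optimal for general graphs. We leave open whether this dependence can be removed on $\mathbb Z^d$.

Our proofs start from the classical description of percolation as the one-state limit of the Potts model \cite{FK}, which expresses $D(u,v)$ as a signed sum over vertex partitions. We cancel terms using versions of Linusson's mirroring argument \cite[Lemma 2.3]{Linusson}. Grouping the remaining terms by a set $S\in\cS$ follows Hollom \cite{Hollom24}, who did this for an inclusion--exclusion expansion over cuts and identified the dominant monomials. The main new step is an estimate, uniform in the rest of the graph, showing that each group is positive once $q\|S\|$ is small.

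\subsection{Analysis of Hollom's example}

We begin with the obstruction behind Theorem~\ref{thm:sharp}. For a graph $\omega$ whose vertices include $u_0,u_1,v_0,v_1$, put
\[
f(\omega)=\ind{u_0\leftrightarrow v_0}+\ind{u_1\leftrightarrow v_1}-\ind{u_0\leftrightarrow v_1}-\ind{u_1\leftrightarrow v_0}.
\]
Then $|f|\leq2$, and the symmetry between the layers gives $D(u,v)=\frac12\E f(\omega)$.

The following is the hypergraph of \cite[Claim 5.1]{Hollom25}, in different notation. Take two copies of each of seven vertices $u=y^0,y^1,\ldots,y^6=v$, and three further vertices $a,b,c$ shared by the two layers. Set
\[
(h_1,\ldots,h_6)=(a,b,c,a,c,b).
\]
For $\sigma\in\{0,1\}^6$, let $\omega_\sigma$ be the graph in which $y^{i-1}_{\sigma_i}$ and $y^i_{\sigma_i}$ are joined to $h_i$ for each $1\leq i\leq 6$, and let $\eta_i=\ind{\sigma_i=\sigma_{i+1}}$ for $1\leq i\leq5$. The vertices $h_i$ and $h_{i+1}$ are joined through a copy of $y^i$ exactly when $\eta_i=1$, so
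\[
\ind{a\leftrightarrow b}=\eta_1+(1-\eta_1)(\eta_2+\eta_5-\eta_2\eta_5)(\eta_3+\eta_4-\eta_3\eta_4).
\]
One copy of $u$ is joined to $a$, one copy of $v$ is joined to $b$, and the other two copies are isolated. Hence $f(\omega_\sigma)=(-1)^{\sigma_1+\sigma_6}\ind{a\leftrightarrow b}$, where $(-1)^{\sigma_1+\sigma_6}=(-1)^{5-\sum_i\eta_i}$. Summing over $\eta$ with this sign extracts the coefficient of $\eta_1\cdots\eta_5$, which is $-1$. Each $\eta$ comes from two choices of $\sigma$, so
\begin{equation}\label{eq:Hollom}
\frac12\sum_{\sigma\in\{0,1\}^6}f(\omega_\sigma)=-1.
\end{equation}
In Section~\ref{sec:sharp} we make this sum control the sign of $D(u,v)$ in a graph with $O(1/q)$ vertices.

\section{Proof of the main result}

We prove Theorem~\ref{thm:main} in a more general form. Suppose that each of the two copies of $e\in E$ is closed with probability $q_e$, and that the vertical edge at $x\in V$ is closed with probability $q_x$, all independently. Taking $q_x\in\{0,1\}$ amounts to conditioning on the vertical edges, so the following theorem also covers the conditional setting of \cite{HKN} and the inhomogeneous setting of \cite{Hollom24}.

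\begin{theorem}\label{thm:general}
Let $G=(V,E)$ be a finite graph. Suppose that $0<q_e\leq 1/(8|V|)$ for every $e\in E$, and let the $q_x\in[0,1]$ be arbitrary. Then $D(u,v)\geq0$ for all $u,v\in V$. The inequality is strict if and only if some path from $u$ to $v$ has $q_x>0$ at all of its vertices, including the endpoints.
\end{theorem}

Fix a finite graph $G$ and vertices $u,v$, and write $D=D(u,v)$. For a partition $\pi$ of a finite set, let $|\pi|$ be its number of blocks, and write $x\sim y$ if $x$ and $y$ lie in the same block. Define $f(\pi)$ in the same way as $f(\omega)$, with $\sim$ in place of $\leftrightarrow$. Set
\[
\mu(\pi)=(-1)^{|\pi|}(|\pi|-2)!\qquad\text{if }|\pi|\geq2,
\]
and $\mu(\pi)=0$ otherwise. If a partition has $k\geq2$ blocks, then adding a new singleton block multiplies $\mu$ by $-(k-1)$. This gives two rules for inserting a new element into such a partition $\pi$:
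\begin{itemize}
\item[(R1)] The sum of $\mu$ over all placements of the new element is $\mu(\pi)$.
\item[(R2)] The sum of $\mu$ over all placements that avoid one specified block of $\pi$ is $0$.
\end{itemize}
We call a partition of the vertices of a graph $\omega$ \textbf{compatible} with $\omega$ if each component of $\omega$ is contained in a block.

\begin{lemma}[Partition expansion]\label{lem:Potts}
If $\omega$ is a finite graph whose vertices include $u_0,u_1,v_0,v_1$, then $f(\omega)=\sum_\pi\mu(\pi)f(\pi)$, where the sum is over the partitions compatible with $\omega$.
\end{lemma}

\begin{proof}
Suppose that $\omega$ has $k$ components, and let $x,y$ be vertices. Count the ways to colour the components with $Q\geq 2$ colours so that $x$ and $y$ receive different colours, first directly and then according to the partition into colour classes. After dividing by $Q(Q-1)$ we obtain
\begin{equation}\label{eq:colour}
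Q^{k-2}\,\ind{x\nleftrightarrow y}=\sum_{\pi\text{ compatible}}\ind{x\nsim y}\prod_{j=2}^{|\pi|-1}(Q-j).
\end{equation}
Both sides are polynomials in $Q$, so we may set $Q=1$, where the product equals $\mu(\pi)$. The lemma follows because $f$ is a linear combination of four such disconnection indicators.
\end{proof}

Say that $\pi$ \textbf{cuts} an edge if its endpoints lie in different blocks, and let $\wt(\pi)$ be the product, over the edges cut by $\pi$, of their probabilities of being closed. This is the probability that $\pi$ is compatible with the percolation configuration, so
\begin{equation}\label{eq:expansion}
D=\frac12\sum_\pi\mu(\pi)f(\pi)\wt(\pi),
\end{equation}
where $\pi$ ranges over the partitions of $V\times\{0,1\}$. Say that $\pi$ \textbf{splits} $x\in V$ if $x_0\nsim x_1$. Note that $f(\pi)=0$ unless $\pi$ splits both $u$ and $v$.

We will group the terms of \eqref{eq:expansion} according to a set $S\in\cS$, and return to percolation outside $S$. Given $S$, let $\xi$ be the percolation configuration on $G[V\setminus S]\times K_2$, modified by declaring the vertical edge at every neighbour of $S$ to be open. A \textbf{hub} is a cluster of $\xi$ that contains the two copies of a neighbour of $S$. Let $H$ be the set of hubs. The \textbf{reduced graph} has vertex set
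\[
X=(S\times\{0,1\})\cup H
\]
and has no vertical edges. It contains the two copies of each edge of $G[S]$, and the two copies of each edge $xy\in\partial S$ with $x\in S$; the latter join $x_0$ and $x_1$ to the hub containing $y_0$ and $y_1$. Edges keep their probabilities. Define
\[
Z(S,\xi)=\frac12\sum_{\pi}\mu(\pi)f(\pi)\wt(\pi),
\]
where $\pi$ ranges over the partitions of $X$ that split every vertex of $S$, and the weight is computed in the reduced graph.

\begin{lemma}\label{lem:decomp}
We have $D=\sum_{S\in\cS}W(S)$, where $W(S)=\bigl(\prod_{x\in S}q_x\bigr)\,\E Z(S,\xi)$.
\end{lemma}

\begin{proof}
We may restrict \eqref{eq:expansion} to partitions that split $u$. For such a partition, let $S(\pi)$ be the component of $u$ in the subgraph of $G$ induced by the split vertices. Interchange $x_0$ and $x_1$ for every $x\in S(\pi)$. This is an involution that preserves $|\pi|$ and the set of split vertices. Since no outside neighbour of $S(\pi)$ is split, it also preserves $\wt(\pi)$. If $v\notin S(\pi)$, it reverses the sign of $f(\pi)$. The partitions with $S(\pi)\notin\cS$ therefore contribute zero in total.

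Now fix $S\in\cS$. We have $S(\pi)=S$ if and only if $\pi$ splits every vertex of $S$ and no outside neighbour of $S$. The vertical edges in $S$ then contribute $\prod_{x\in S}q_x$ to the weight. The indicator that no outside neighbour is split, multiplied by the weight of the cut edges of $G[V\setminus S]\times K_2$, is the probability that every cluster of $\xi$ lies in a block of $\pi$. So we may take an expectation over $\xi$ and sum over partitions in which each cluster of $\xi$ is treated as a single element. The placement of a cluster that is not a hub affects only the factor $\mu$, and these clusters can be removed one at a time by (R1). What remains is $Z(S,\xi)$.
\end{proof}

The next lemma is the heart of the proof. The factorials in $\mu$ are offset by the cost of creating new blocks, which we measure along a spanning tree.

\begin{lemma}\label{lem:tree}
Fix $S\in\cS$ and $\xi$, and put $N=2(|S|-1)+|H|$ and $\rho=\prod_{e\in\partial S}q_e$. If $q_e\leq q$ for every $e\in E$ and $Nq<1/2$, then
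\[
\bigl|Z(S,\xi)-2^{|H|}\rho\bigr|\leq \frac{2Nq}{1-2Nq}\,2^{|H|}\rho.
\]
\end{lemma}

\begin{proof}
Choose a spanning tree of $G[S]$ rooted at $u$. If $y$ is the parent of $x$ in this tree, call $y_i$ the parent of $x_i$ for $i\in\{0,1\}$. For each hub $h$, choose an edge $e_h\in\partial S$ leading to $h$, and call the two copies of its endpoint in $S$ the parents of $h$. List the $N+2$ elements of $X$, starting with $u_0,u_1$, so that each element comes after its parents. An element other than $u_0,u_1$ is a \textbf{defect} of a partition $\pi$ if its block contains none of its parents. Let $\delta(\pi)$ be the number of defects.

Suppose that $\pi$ splits every vertex of $S$. Then it cuts at least one copy of each edge of $\partial S$. For each defect $h\in H$ it cuts both copies of $e_h$, and for each defect $x_i$ it cuts the tree edge from $x_i$ to its parent. Hence
\begin{equation}\label{eq:weight}
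\wt(\pi)\leq\rho\, q^{\delta(\pi)}.
\end{equation}
There are exactly $2^{|H|}$ partitions that split $u$ and have no defects: the two layers of $S$ lie in different blocks, and each hub joins one of them. Each of these has $\mu=1$, $f=2$ and weight $\rho$, so together they contribute $2^{|H|}\rho$ to $Z(S,\xi)$.

To bound the other terms, let $\Pi_i$ be the set of partitions of the first $i+2$ elements of the list that split $u$, and for $t>0$ define
\[
F_i(t)=\sum_{\pi\in\Pi_i}(|\pi|-2)!\,q^{\delta(\pi)}\,t^{|\pi|-1},\qquad 0\leq i\leq N.
\]
By \eqref{eq:weight} and the bound $|f|\leq2$,
\begin{equation}\label{eq:error}
\bigl|Z(S,\xi)-2^{|H|}\rho\bigr|\leq\rho\,\bigl(F_N(1)-2^{|H|}\bigr).
\end{equation}
Let $\pi\in\Pi_i$ have $k$ blocks, and let $\nu\in\{1,2\}$ be the number of parents of the next element. This element can join at most $\nu$ blocks without being a defect, join one of at most $k-1$ other blocks as a defect, or start a new block as a defect. Summing over these options multiplies the term of $\pi$ by at most
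\[
\nu+(k-1)q+(k-1)qt\leq\nu\bigl(1+q(1+t)\bigr)^{k-1}.
\]
Thus $F_{i+1}(t)\leq\nu F_i(\phi(t))$, where $\phi(t)=t(1+q(1+t))$. Since $F_0(t)=t$, it follows that $F_N(1)\leq2^{|H|}\phi^{\circ N}(1)$, where $\phi^{\circ N}$ is the $N$th iterate of $\phi$. Finally,
\[
1+\frac1{\phi(t)}\geq1+\frac{1-q(1+t)}{t}=(1-q)\Bigl(1+\frac1t\Bigr),
\]
so that $1+1/\phi^{\circ N}(1)\geq2(1-q)^N\geq2-2Nq$. Hence $\phi^{\circ N}(1)\leq1/(1-2Nq)$, and \eqref{eq:error} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
Take $q=1/(8|V|)$ in Lemma~\ref{lem:tree}. Since $|H|\leq|V\setminus S|$, we have $N\leq2(|V|-1)$ and $Nq<1/4$. Thus $Z(S,\xi)>0$ for every $S\in\cS$ and every $\xi$. By Lemma~\ref{lem:decomp}, $D\geq0$, with strict inequality if and only if some $S\in\cS$ has $q_x>0$ for all $x\in S$. This proves Theorem~\ref{thm:general}, and Theorem~\ref{thm:main} is the case in which all the probabilities are equal.
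\end{proof}

For Theorems~\ref{thm:sharp} and~\ref{thm:local} we also need a cruder bound that holds however large $S$ is. Let $S^\circ$ be the set of vertices of $S$ that are avoided by at least one path from $u$ to $v$ in $G[S]$.

\begin{lemma}\label{lem:crude}
For every $S\in\cS$ and $\xi$ we have $|Z(S,\xi)|\leq2^{|S^\circ|}\prod_{e\in\partial S}(2q_e)$. If $S^\circ=\emptyset$, then $Z(S,\xi)=\frac12\E f(\omega)$, where $\omega$ is percolation on the reduced graph.
\end{lemma}

\begin{proof}
For $A\subseteq S$, let $\omega^A$ be $\omega$ with the vertical edges at the vertices of $A$ added. By Lemma~\ref{lem:Potts}, $\E f(\omega^A)$ is the sum of $\mu f\wt$ over the partitions of $X$ that split no vertex of $A$. Inclusion--exclusion therefore gives
\begin{equation}\label{eq:IE}
Z(S,\xi)=\frac12\,\E\sum_{A\subseteq S}(-1)^{|A|}f(\omega^A).
\end{equation}
Let $\mathcal N$ be the event that no edge of $\partial S$ has both copies open, so that $\P(\mathcal N)\leq\prod_{e\in\partial S}(2q_e)$. If $\mathcal N$ fails, then $x_0\leftrightarrow x_1$ in $\omega$ for some $x\in S$, and the terms $A$ and $A\mathbin{\triangle}\{x\}$ cancel. So we may insert the indicator of $\mathcal N$ into \eqref{eq:IE}.

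Both claims now follow if we show that $f(\omega^A)$ and $f(\omega^A)\ind{\mathcal N}$ have mean zero whenever $A\not\subseteq S^\circ$. If $u\in A$, then $f(\omega^A)=0$. Otherwise let $U$ be the component of $u$ in $G[S\setminus A]$, which does not contain $v$. Exchange the states of the two copies of each edge with an endpoint in $U$. This preserves the law of $\omega$ and the event $\mathcal N$. The other endpoints of these edges lie in $U\cup A\cup H$, so the effect on connections in $\omega^A$ is to interchange $x_0$ and $x_1$ for each $x\in U$. Hence $f(\omega^A)$ changes sign.
\end{proof}

Return now to the case in which every edge is closed with the same probability $q$. Lemma~\ref{lem:crude} gives $|W(S)|\leq(2q)^{\|S\|}$. In site percolation on $G$ with density $1/2$, the cluster of $u$ equals $S$ with probability at least $2^{-\|S\|}$, so $\sum_{S\in\cS}2^{-\|S\|}\leq1$. Consequently, if $q\leq1/16$ and $j\geq 1$, then
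\begin{equation}\label{eq:tail}
\sum_{S\in\cS:\ \|S\|\geq2j+1}|W(S)|\leq(4q)^{2j+1}\leq4q^{j+1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose first that $G$ is finite. If $\|S\|\leq2\kappa$, then $|H|\leq|\partial S|$ gives $N\leq4\kappa$ and $Nq\leq1/6$, so $W(S)\geq\frac12q^{\|S\|}$ by Lemma~\ref{lem:tree}. At least one such set has $\|S\|=\kappa$. Bounding the other sets by \eqref{eq:tail}, we obtain
\[
D\geq\tfrac12q^\kappa-4q^{\kappa+1}\geq\tfrac13q^\kappa .
\]
If $G$ is infinite, apply this to the subgraph induced by the ball of radius $n$ around $u$. For large $n$, the value of $\kappa$ in this subgraph is at most its value in $G$. Both connection probabilities converge to their values in $G$ as $n\to\infty$, and the claim follows.
\end{proof}

\begin{remark}
Theorems~\ref{thm:main} and~\ref{thm:general} extend to the random cluster model with cluster weight $Q>0$, with $8|V|$ replaced by $8\beta|V|$, where $\beta=\max\{1,|Q-2|\}$. This improves the range obtained in \cite[Section 3]{ALR}. Indeed, by \eqref{eq:colour}, the expansion \eqref{eq:expansion} holds up to a positive factor with $\prod_{j=2}^{|\pi|-1}(Q-j)$ in place of $\mu(\pi)$. In Lemma~\ref{lem:decomp}, each cluster of $\xi$ that is not a hub now contributes the positive factor $Q$. The new coefficient has absolute value at most $\beta^{|\pi|-2}(|\pi|-2)!$, and $|\pi|-2\leq\delta(\pi)$, so Lemma~\ref{lem:tree} holds with $\beta q$ in place of $q$ in the bound and in the condition $Nq<1/2$.
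\end{remark}

\section{Proof of optimality}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. Following Gladkov, Pak, and Zimin \cite{GPZ}, we replace each of the six pieces of Hollom's example by a path with many spokes. We then stretch the path to length of order $1/q$, so that boundedly many spokes suffice. We also stretch the spokes, so that every other route from $u$ to $v$ contributes negligibly.

Fix an integer $m\geq1$, to be chosen at the end. All asymptotics are as $q\downarrow0$ with $m$ fixed. Let $\ell=\lfloor1/q\rfloor$. Take six paths with $m\ell$ edges each, called \textbf{segments}, and join them end to end by five single edges, called \textbf{joints}. This gives a path $\gamma$, whose endpoints are $u$ and $v$. In each segment mark every $\ell$th vertex, including both ends, thereby dividing the segment into $m$ \textbf{links}. There are $M=6(m+1)$ marked vertices. Writing $|\gamma|$ for the number of vertices of $\gamma$, put
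\[
K=|\gamma|+M\qquad\text{and}\qquad L=2K+1.
\]
To each marked vertex attach a path of $L$ new vertices, called a \textbf{spoke}, whose last vertex is its \textbf{tip}. Give the spokes on the $i$th segment the label $h_i\in\{a,b,c\}$. Finally, for each label, join the tips with that label into a path, in the order in which their spokes occur along $\gamma$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[very thick] (0,0) node[left]{$u$} -- (11.5,0) node[right]{$v$};
\foreach \s/\h in {0/1,2/-1.4,4/-0.8,6/1,8/-0.8,10/-1.4}{
  \foreach \j in {0,0.75,1.5}{
    \draw[densely dashed] (\s+\j,0) -- (\s+\j,\h);
    \fill (\s+\j,0) circle (2.2pt);
    \fill (\s+\j,\h) circle (1.3pt);}}
\draw (0,1) -- (7.5,1) node[right]{$a$};
\draw (2,-1.4) -- (11.5,-1.4) node[right]{$b$};
\draw (4,-0.8) -- (9.5,-0.8);
\node[above] at (6.75,-0.8) {$c$};
\end{tikzpicture}
\caption{The graph $G$ when $m=2$. The path $\gamma$ is thick and the spokes are dashed.}
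\label{fig:graph}
\end{figure}

The resulting graph $G$ is connected and simple, has maximum degree three, and has $|\gamma|+ML=O(1/q)$ vertices. It is planar, as Figure~\ref{fig:graph} shows. Let $Z_q$ be the value of $Z(\gamma,\xi)$ when there are exactly three hubs, one for each label.

\begin{lemma}\label{lem:dominant}
We have $D=q^{|\gamma|}Z_q+O(q^{K+1})$.
\end{lemma}

\begin{proof}
By \eqref{eq:tail}, the sets $S\in\cS$ with $|S|\geq L$ contribute $O(q^{K+1})$ in total. Any other $S\in\cS$ contains no tip, and so consists of $\gamma$ together with initial parts of the spokes. Such a set has $|\partial S|=M$ and $S^\circ=S\setminus\gamma$. There are at most $M^j$ of these sets with $|S\setminus\gamma|=j$, and by Lemma~\ref{lem:crude} each has $|W(S)|\leq q^{|\gamma|+j}2^j(2q)^M$. Summing over $j\geq1$ gives $O(q^{K+1})$ again. Thus $D=q^{|\gamma|}\E Z(\gamma,\xi)+O(q^{K+1})$.

The graph $G[V\setminus\gamma]$ has three components and $O(1/q)$ edges. Each of these edges corresponds to a four-cycle in the bunkbed graph, which has two or more closed edges with probability at most $6q^2$. So with probability $1-O(q)$ every such cycle has at most one closed edge, in which case $\xi$ has exactly one cluster for each label. Since $|Z(\gamma,\xi)|\leq(2q)^M$ for every $\xi$, we conclude that $\E Z(\gamma,\xi)=Z_q+O(q^{M+1})$.
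\end{proof}

It remains to find the sign of $Z_q$. Put $r=\exp(-1)$ and $s=1-r$.

\begin{lemma}\label{lem:limit}
There are constants $\alpha_0,\ldots,\alpha_6$, independent of $m$ and with $\alpha_6=-1$, such that
\[
\lim_{q\downarrow0}q^{-M}Z_q=r^{6m}\sum_{j=0}^6\alpha_j(ms)^j .
\]
\end{lemma}

\begin{proof}
By the second part of Lemma~\ref{lem:crude}, $Z_q=\frac12\E f(\omega)$ for percolation $\omega$ on the reduced graph. This expectation is unchanged if we replace each link by a single edge whose copies are closed with probability $1-p^\ell$, which tends to $s$. Applying Lemma~\ref{lem:crude} again, to the shortened path, expresses $Z_q$ as $\frac12\sum\mu f\wt$. Here the sum is over the partitions of a fixed set, consisting of $a,b,c$ and the copies of the marked vertices, that split every marked vertex.

Each such partition cuts at least one of the two edges from each marked vertex to its hub. The terms that survive in the limit of $q^{-M}Z_q$ are therefore those in which
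\begin{itemize}
\item[(i)] each marked vertex $x$ has exactly one copy, say $x_{\sigma(x)}$, in the block of its hub, and
\item[(ii)] no copy of a joint is cut.
\end{itemize}
Write $x^*$ for the other copy of $x$. In the limit, the two copies of a link $xy$ together contribute the factor $s^2$ if $\sigma(x)\neq\sigma(y)$, and otherwise contribute $1$ or $s$ according to whether or not $x^*\sim y^*$. In all cases the factor equals
\[
r\,\ind{\sigma(x)=\sigma(y),\ x^*\sim y^*}+rs\,\ind{\sigma(x)=\sigma(y)}+s^2 .
\]
Expand the product over links, and call a link \textbf{tied}, \textbf{loose}, or \textbf{void} according to whether its first, second, or third term is chosen. Fix such a choice for all the links, and consider the sum of $\mu f$ over the partitions satisfying (i), (ii), and the chosen constraints.

If some link is void, interchange the two copies of every marked vertex on the $v$ side of that link. This preserves the constraints and $\mu$, and reverses the sign of $f$, so the sum is zero. We may therefore assume that no link is void, so that $\sigma$ is constant on each segment.

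Suppose next that some segment has at least two loose links, and take two successive ones. The copies $x^*$ of the marked vertices between them are tied together and behave as a single element. This element does not affect $f$, and the only constraint on it is to avoid the block of the hub. The other elements occupy at least two blocks, since $u$ is split. By (R2), the sum is again zero.

Hence each segment has at most one loose link. Let $B\subseteq\{1,\ldots,6\}$ be the set of segments that have one. The choices giving rise to $B$ have total coefficient $r^{6m}(ms)^{|B|}$. For each of them, the partition is determined by its restriction to the hubs and the ends of the segments, and this restriction has the same number of blocks. Using (ii), identify the two endpoints of the $i$th joint into a vertex $y^i$, and put $y^0=u$ and $y^6=v$. We are left with the sum
\[
\alpha_B=\frac12\sum_{\sigma\in\{0,1\}^6}\sum_\pi\mu(\pi)f(\pi),
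\]
where $\pi$ ranges over the partitions that are compatible with the graph $\omega_\sigma$ of \eqref{eq:Hollom}, split every $y^i$, and satisfy $y^{i-1}_{1-\sigma_i}\sim y^i_{1-\sigma_i}$ for all $i\notin B$. This sum does not depend on $m$, so the stated formula holds with $\alpha_j=\sum_{|B|=j}\alpha_B$.

Finally, take $B=\{1,\ldots,6\}$. We claim that the requirement that every $y^i$ be split can be dropped. Consider a compatible pair $(\sigma,\pi)$ that violates it, and let $i$ be the least index with $y^i$ not split. If $i=6$, then $f(\pi)=0$. Otherwise, interchanging the copies of $y^j$ and flipping $\sigma_j$ for every $j>i$ is an involution on such pairs that preserves $\mu$ and reverses the sign of $f$. This proves the claim. Lemma~\ref{lem:Potts} and \eqref{eq:Hollom} now give $\alpha_6=\frac12\sum_\sigma f(\omega_\sigma)=-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
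Since $\alpha_6=-1$, we can fix $m$ so large that the limit in Lemma~\ref{lem:limit} is negative. By Lemma~\ref{lem:dominant}, $q^{-K}D=q^{-M}Z_q+O(q)$, which is then negative for all sufficiently small $q$. With $m$ fixed, $G$ has at most $C/q$ vertices for an absolute constant $C$.
\end{proof}

\begin{remark}
When we condition on the vertical edges, the threshold has an exact first-order asymptotic. Let $\theta(n)$ be the infimum of $\log(1/p)$ over those $p$ for which the inequality fails on some graph with at most $n$ edges, for some fixed states of the vertical edges. Subdividing each edge into $k$ edges, and closing the new vertical edges, turns a counterexample at $p$ into one at $p^{1/k}$. Thus $\theta(kn)\leq\theta(n)/k$. Since $\theta$ is non-increasing, it follows that $n\theta(n)$ converges to $\inf_n n\theta(n)$. The limit is at least $1/8$ by Theorem~\ref{thm:general}, and is finite by Theorem~\ref{thm:sharp}. We do not know its value.
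\end{remark}

\end{document}
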